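\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\cE}{\mathcal{E}}

\title{A Short Proof of the Random Tur\'an Bounds for Graphs with a Vertex Complete to One Part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Longbrake and Spiro recently bounded the size of a largest $F$-free subgraph of $G_{n,p}$ for bipartite graphs $F$ with a vertex complete to one part, and showed that their bounds are tight for new infinite families. We give a short proof of all of their main results from first principles. Balanced supersaturation is read off from one explicit random homomorphism, and the passage to $G_{n,p}$ is a recursion for a generating function. The proof gives explicit powers of $\log n$ and shows that one of their hypotheses is redundant.
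\end{abstract}

\section{Introduction}

For graphs $G$ and $F$, let $\ex(G,F)$ be the largest size of an $F$-free subgraph of $G$, so that $\ex(n,F):=\ex(K_n,F)$ is the classical \textit{Tur\'an number}. The \textit{random Tur\'an problem} concerns the typical value of $\ex(G_{n,p},F)$, where $G_{n,p}$ is the binomial random graph. As usual, \textit{a.a.s.}\ means with probability tending to 1 as $n\to\infty$, and $x\ll y$ means $x=o(y)$.

Conlon and Gowers \cite{CG} and Schacht \cite{Sch} settled the problem for non-bipartite $F$. On the bipartite side, early work dealt with even cycles \cite{HKL,KKS}. Morris and Saxton \cite{MS} then introduced the approach that is now standard. One shows that every sufficiently dense graph has a well-spread family of copies of $F$, a statement known as \textit{balanced supersaturation}, and feeds this into the hypergraph container method \cite{BMS,ST}. They treated even cycles and complete bipartite graphs in this way. Later McKinley and Spiro \cite{McS} treated theta graphs, and Jiang and Longbrake \cite{JL} gave a general upper bound. The expected answer involves the following parameter.

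\begin{defn}
The \textit{2-density} $m_2(F)$ is the maximum of $\frac{e(F')-1}{v(F')-2}$ over all $F'\sub F$ with $v(F')\ge3$. If $F'=F$ attains the maximum, then $F$ is \textit{2-balanced}.
\end{defn}

Suppose $\ex(n,F)=\Theta(n^{2-\alpha})$ with $0<\alpha<1$, and $p\gg n^{-1/m_2(F)}$. It was conjectured in \cite{McS} that $\ex(G_{n,p},F)$ is then a.a.s.\ the larger of $\Theta(p^{1-\alpha}n^{2-\alpha})$ and a quantity within polylogarithmic factors of $n^{2-1/m_2(F)}$. Longbrake and Spiro \cite{LS} proved upper bounds of both kinds for graphs with a vertex complete to one part, and so confirmed the conjecture for many new graphs.

Their proof has two long steps. The first builds a balanced family of embeddings one at a time. To add an embedding it cleans the host graph, discards several kinds of bad tuples and vertices, and excludes saturated sets by a case analysis. The second step passes to $G_{n,p}$ through two propositions resting on the container lemma. One is quoted from \cite{NS}, and the other is proved by counting sequences of fingerprints with an inequality from \cite{CM}.

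We replace both steps. For the first, we pick a random star in the host graph, and obtain each remaining vertex by resampling the center of the star given some of its leaves. After conditioning on an event of probability at least $1/2$, this random copy of $F$ is already balanced, so nothing has to be built or cleaned. For the second, we bound the generating function of the $F$-free graphs by a single recursion that covers all $p$. The one fact about containers that we need has a short proof, which is included. Thus the upper bounds quote no earlier theorem, except that $\ex(n,F)=O(n)$ for forests.

Several ingredients are borrowed. The parameters $f,a,b,\tau$ below are those of \cite{LS}, as is the plan of controlling vertex sets before edge sets (see also \cite{McS}). The random homomorphism comes from the entropy approach to Sidorenko's inequality of Li and Szegedy \cite{LiS}, Szegedy \cite{Sz}, and Conlon, Kim, Lee and Lee \cite{CKLL}. For our graphs that inequality is due to Conlon, Fox and Sudakov \cite{CFS}. Our main observation is that this distribution also yields the exact balance required in \cite{LS}. Lemma~\ref{lem:cont} is a variant of the hard-core container lemma of Campos and Samotij \cite[Theorem B]{CS}, with the fingerprint chosen extremally in the manner of \cite{ACDFM}. Shrinking containers through a sequence of scales goes back to \cite{MS}.

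\section{Main Results}

The six theorems below are Theorems 2.1--2.6 of \cite{LS}, with the logarithmic factors made explicit. The last two are the general ones, and they supply the upper bounds in the first four. We write $\widetilde\Theta(x)$ for a quantity between $x/\log n$ and $O(x\log^2n)$. For $\nu\sub V(F)$ we put $e(\nu)=e(F[\nu])$.

\subsection{General Upper Bounds}

\begin{thm}\label{thm:maxdeg}
Let $r,\Delta\ge2$, let $F$ have bipartition $S\cup T$, and let $v^*\in T$. Suppose that $\deg_F(v)\le r$ for all $v\in T\sm\{v^*\}$ and $|N_F(u)\cup\{v^*\}|\le\Delta$ for all $u\in S$. If $p\ge n^{-\frac{r-1}{r\Delta-1}}(\log n)^{\frac{2r}{r-1}}$, then a.a.s.
\[\ex(G_{n,p},F)=O(p^{1-1/r}n^{2-1/r}).\]
This is tight up to a constant factor if $F$ contains some $K_{r,\ell}$ with $\ex(n,K_{r,\ell})=\Theta(n^{2-1/r})$.
\end{thm}

\begin{thm}\label{thm:smallp}
Let $F$ have bipartition $S\cup T$ and at least two edges, and let $v^*\in T$ be adjacent to all of $S$. Suppose that $S\sub\nu$ whenever $|\nu|\ge3$ and $\frac{e(\nu)-1}{|\nu|-2}=m_2(F)$. If $n^{-1/m_2(F)}\le p\le n^{1/e(F)^2-1/m_2(F)}$, then a.a.s.\ $\ex(G_{n,p},F)=\widetilde\Theta(n^{2-1/m_2(F)})$.
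\end{thm}

\subsection{Tight Examples}

For a loopless multigraph $M$, form $F_M$ by subdividing every edge once and joining a new vertex $v^*$ to all of $V(M)$.

\begin{thm}\label{thm:multi}
Suppose that $e(M)\ge1$ and that $\frac{e(M[U])}{|U|-1}\le\frac{e(M)}{v(M)-1}$ for all $U\sub V(M)$ with $|U|\ge2$. Then \eqref{eq:three} below holds a.a.s.\ for $F=F_M$, with $r=2$ and
\[p_1=n^{-\frac{v(M)+e(M)-1}{v(M)+2e(M)-1}},\qquad p_2=n^{-\frac{v(M)-1}{v(M)+2e(M)-1}}(\log n)^4.\]
\end{thm}

\begin{thm}\label{thm:tight}
Let $F$ have bipartition $S\cup T$, where $v^*\in T$ is adjacent to all of $S$ and all other vertices of $T$ have degree exactly $r\ge2$. Suppose that $F$ contains some $K_{r,\ell}$ with $\ex(n,K_{r,\ell})=\Theta(n^{2-1/r})$, and that every $U\sub S$ with $|U|\ge2$ satisfies
\[\frac{e(U\cup N(U))-|N(U)|}{|U|-1}\le\frac{e(F)-|T|}{|S|-1},\]
where $N(U)$ is the set of vertices with a neighbor in $U$. Put
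\[p_1=n^{-\frac{|S|+|T|-2}{|S|-1+r(|T|-1)}},\qquad p_2=n^{-\frac{|S|-1}{|S|-1+r(|T|-1)}}(\log n)^{\frac{2r}{r-1}}.\]
Then a.a.s.
\begin{equation}\label{eq:three}
\ex(G_{n,p},F)=\begin{cases}
\Theta(p^{1-1/r}n^{2-1/r}) & p_2\le p,\\
\widetilde\Theta(p_1n^2) & p_1\le p\le p_2,\\
(1+o(1))p\binom n2 & n^{-2}\ll p\ll p_1.
\end{cases}
\end{equation}
\end{thm}

In \cite{LS} this theorem also assumes that $F$ is 2-balanced. We will see that this follows from the other hypotheses.

\subsection{The Most General Theorems}

\begin{defn}
A graph $F$ with bipartition $S\cup T$ is \textit{$r$-semi-bounded} if some $v^*\in T$ is adjacent to all of $S$ and the other vertices of $T$ have degree at most $r$. Fix such a choice of $S,T,v^*$. Call a non-empty set $\nu\sub V(F)$ \textit{relevant} if $F[\nu]$ has no isolated vertex, and for such $\nu$ put
\[f(\nu)=|S\cap\nu|+\sum_{v\in T\cap\nu}\deg_F(v)-\max_{v\in T\cap\nu}\deg_F(v).\]
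Let $A_F$ consist of the relevant sets with $f(\nu)-1<r(e(\nu)-1)$, and $B_F$ of those with $f(\nu)>e(\nu)$. Let $a(F)=\min_{\nu\in A_F}a(\nu)$ and $b(F)=\min_{\nu\in B_F}b(\nu)$, where
\[a(\nu)=\frac{r(|\nu|-2)+1-f(\nu)}{r(e(\nu)-1)+1-f(\nu)},\qquad b(\nu)=\frac{|\nu|-2-(e(\nu)-1)/m_2(F)}{f(\nu)-e(\nu)}.\]
\end{defn}

\begin{thm}\label{thm:a}
Let $F$ be an $r$-semi-bounded graph with a cycle. If $p\ge n^{-a(F)}(\log n)^{\frac{2r}{r-1}}$, then a.a.s.
\[\ex(G_{n,p},F)=O(p^{1-1/r}n^{2-1/r}).\]
\end{thm}

\begin{thm}\label{thm:b}
Let $F$ be an $r$-semi-bounded graph with a cycle. If $p\le n^{\min\{b(F),1/r\}-1/m_2(F)}$, then a.a.s.
\[\ex(G_{n,p},F)=O(n^{2-1/m_2(F)}\log^2n).\]
\end{thm}

\textbf{Organization.} Section~\ref{sec:prelim} contains the arithmetic of the exponents, and Section~\ref{sec:super} constructs the random embedding. Theorems~\ref{thm:a} and~\ref{thm:b} are proved in Section~\ref{sec:using}, and the other four theorems in the rest of Section~\ref{sec:random}. Section~\ref{sec:conc} has some closing remarks.

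\section{Preliminaries}\label{sec:prelim}

Until the end of Section~\ref{sec:using}, $F$ is a fixed $r$-semi-bounded graph with a cycle. In particular $r,|S|\ge2$ and $m_2(F)>1$. We assume that $F$ has no isolated vertices, since deleting them affects neither Theorem~\ref{thm:a} nor Theorem~\ref{thm:b}. Constants depend only on $F$ and $r$, the integer $n$ is large, and host graphs have vertex set $[n]$ and are identified with their edge sets.

Given a relevant set $\nu$, we always write $s=|S\cap\nu|$ and $t=|T\cap\nu|$. We let $w$ be a vertex of $T\cap\nu$ of largest degree in $F$, taking $w=v^*$ if $v^*\in\nu$. Then
\[f(\nu)=s+\sum_{v\in (T\cap\nu)\sm\{w\}}\deg_F(v),\]
and $v^*$ does not occur in this sum. Hence
\begin{equation}\label{eq:f}
e(\nu)\le f(\nu)\le\min\{s+r(t-1),\,e(F)\}.
\end{equation}
It follows that the numerator of $a(\nu)$ is at least $(r-1)(s-1)\ge0$. The set $S\cup\{v^*\}$ lies in $A_F$ and has $a$-value 1, so $0\le a(F)\le1$. Also $B_F\neq\emptyset$, as it contains $\{u,v,v^*\}$ whenever $v\in T\sm\{v^*\}$ has degree at least 2 and $u\in N_F(v)$.

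For $q>0$ define
\[\tau(q)=qn^2\max_{\nu}\big(q^{1-f(\nu)}n^{2-|\nu|}\big)^{1/(e(\nu)-1)},\]
where $\nu$ ranges over the relevant sets with $e(\nu)\ge2$. A single edge has $e(\nu)=f(\nu)=1$. So for $\mu>0$,
\begin{equation}\label{eq:tau}
\tau(q)\le\mu qn^2\quad\Longleftrightarrow\quad\mu^{e(\nu)-1}q^{f(\nu)-1}n^{|\nu|-2}\ge1\ \text{ for all relevant }\nu.
\end{equation}

\begin{lem}\label{lem:tau}
The function $\tau$ is non-increasing, and the following hold.
\begin{itemize}
\item[(a)] If $q\ge n^{-1/r}$, then $\tau(q)\le\max\{q^{1-r}n,\ n^{2-1/r-(1-1/r)a(F)}\}$.
\item[(b)] If $q\ge n^{-b(F)}$, then $\tau(q)\le n^{2-1/m_2(F)}$.
\end{itemize}
\end{lem}

\begin{proof}
Monotonicity holds because $f(\nu)\ge e(\nu)$.

The two terms in (a) agree at $q_0=n^{(a(F)-1)/r}\ge n^{-1/r}$, so by monotonicity we may assume $q\le q_0$. Take $\mu=q^{-r}/n\in[n^{-a(F)},1]$, so that $\mu qn^2=q^{1-r}n$. The $r$th power of the product in \eqref{eq:tau} is
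\[\mu^{r(e(\nu)-1)+1-f(\nu)}\,n^{r(|\nu|-2)+1-f(\nu)}.\]
If $\nu\notin A_F$, both factors are at least 1. If $\nu\in A_F$, the product is at least 1 since $\mu\ge n^{-a(\nu)}$.

For (b), take $\mu=n^{-1/m_2(F)}/q$. The product in \eqref{eq:tau} becomes $q^{f(\nu)-e(\nu)}n^{|\nu|-2-(e(\nu)-1)/m_2(F)}$. This is at least 1 by the definition of $m_2(F)$ if $f(\nu)=e(\nu)$, and by $q\ge n^{-b(\nu)}$ otherwise.
\end{proof}

The next lemma is needed only for the applications.

\begin{lem}\label{lem:kappa}
If $e(\nu)-t\le\kappa(s-1)$ for every relevant $\nu$, then $a(F)\ge\frac{r-1}{r\kappa-1}$.
\end{lem}

\begin{proof}
The set $S\cup\{v^*\}$ shows that $\kappa\ge1$. For $\nu\in A_F$, put $g=s+r(t-1)-f(\nu)\ge0$. Then
\[a(\nu)=\frac{(r-1)(s-1)+g}{r(e(\nu)-t)-(s-1)+g}\ge\frac{(r-1)(s-1)+g}{(r\kappa-1)(s-1)+g}\ge\frac{r-1}{r\kappa-1}.\qedhere\]
\end{proof}

\section{Balanced Supersaturation}\label{sec:super}

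\subsection{Vertex Supersaturation}

The following weighted form of \cite[Theorem 4.1]{LS} is the heart of the proof.

\begin{thm}\label{thm:vertex}
There is a constant $K\ge1$ with the following property. If $q\ge Kn^{-1/r}$ and $e(G)\ge qn^2$, then there is a random embedding $\varphi$ of $F$ into $G$ such that, for every relevant $\nu$ and every map $\psi:\nu\to V(G)$,
\[\Pr[\varphi|_\nu=\psi]\le Kq^{-f(\nu)}n^{-|\nu|}.\]
\end{thm}

\begin{proof}
Write $d(y)$ for the degree of $y$ in $G$. A \textit{random $k$-star} consists of a center, equal to $y$ with probability $d(y)/2e(G)$, and a tuple of $k\ge1$ independent uniform neighbors of the center. Its law is
\[P(y,\mathbf x)=\frac{d(y)^{1-k}}{2e(G)}\qquad\text{for }\mathbf x\in N_G(y)^k,\]
and $P(y,\mathbf x)=0$ otherwise. Put $P(\mathbf x)=\sum_yP(y,\mathbf x)$.

Define a random homomorphism $\varphi:F\to G$ as follows. First let $(\varphi(v^*),\varphi|_S)$ be a random $|S|$-star. Then, independently for each $v\in T\sm\{v^*\}$, set
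\[\varphi(v)=y\quad\text{with probability}\quad P(y,\mathbf x)/P(\mathbf x),\qquad\text{where }\mathbf x=\varphi|_{N_F(v)}.\]
The tuple $\mathbf x$ has law $P(\cdot)$, so $(\varphi(v),\mathbf x)$ is again a random star. Forgetting some leaves, we get the key property:
\begin{equation}\label{eq:star}
(\varphi(v),\varphi|_U)\text{ is a random $|U|$-star for all $v\in T$ and $\emptyset\ne U\sub N_F(v)$.}
\end{equation}

Let $\ep=1/(8|T|)$ and $\gamma=\ep q\le1$. Call a vertex $y$ \textit{typical} if $d(y)\ge\gamma n$, and a $k$-tuple $\mathbf x$ \textit{typical} if $P(\mathbf x)\ge\ep n^{-k}$. The center of a random star is atypical with probability at most $n\cdot\gamma n/2e(G)\le\ep$. Its tuple of leaves is atypical with probability at most $n^k\cdot\ep n^{-k}=\ep$. Let $\cE$ be the event that $\varphi(v)$ and $\varphi|_{N_F(v)}$ are typical for all $v\in T$. By \eqref{eq:star}, $\Pr[\cE]\ge3/4$. Directly from the definitions,
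\begin{align}
P(y,\mathbf x)&\le\ep\gamma^{-k}n^{-k-1}&&\text{if $y$ is typical,}\label{eq:p1}\\
P(y,\mathbf x)/P(\mathbf x)&\le\gamma^{-k}n^{-1}&&\text{if $y$ and $\mathbf x$ are typical.}\label{eq:p2}
\end{align}

We claim that $\Pr[\cE\text{ and }\varphi|_\nu=\psi]\le\gamma^{-f(\nu)}n^{-|\nu|}$. We may assume that $\psi(v)$ is typical for all $v\in T\cap\nu$, as otherwise the probability is zero. Let $U=N_F(w)\cap\nu$, which is non-empty because $\nu$ is relevant. Reveal $\varphi$ in three rounds, stopping as soon as $\cE$ is seen to fail.
\begin{enumerate}
\item Reveal $\varphi$ on $\{v^*,w\}\cup N_F(w)$. By \eqref{eq:star} and \eqref{eq:p1}, it agrees with $\psi$ on $\{w\}\cup U$ with probability at most $\gamma^{-|U|}n^{-|U|-1}$.
\item Reveal $\varphi$ on $S\sm N_F(w)$. (This set is empty if $w=v^*$.) Since $\varphi(w)$ was drawn using only $\varphi|_{N_F(w)}$, these images are still independent uniform neighbors of the typical vertex $\varphi(v^*)$. They agree with $\psi$ on $(S\cap\nu)\sm U$ with probability at most $(\gamma n)^{-(s-|U|)}$.
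\item Reveal $\varphi$ on $(T\cap\nu)\sm\{w\}$, a set which does not contain $v^*$. These images are conditionally independent, and by \eqref{eq:p2} each $v$ lands on $\psi(v)$ with probability at most $\gamma^{-\deg_F(v)}n^{-1}$.
\end{enumerate}
The product of these bounds is $\gamma^{-f(\nu)}n^{-|\nu|}$, which proves the claim.

It remains to make $\varphi$ injective. Reveal it one vertex at a time, starting with $v^*$ and then $S$. At each step after the first, the conditional probability that $\cE$ holds and the new image equals a prescribed vertex is at most $\gamma^{-r}n^{-1}$. For vertices of $S$ this is because $d(\varphi(v^*))\ge\gamma n$ on $\cE$, and for the others it is \eqref{eq:p2}. So $\cE$ holds and $\varphi$ is not injective with probability at most
\[v(F)^2\gamma^{-r}n^{-1}\le v(F)^2(\ep K)^{-r}\le1/4,\]
provided $K$ is large. Now condition on the event that $\cE$ holds and $\varphi$ is injective. This at most doubles probabilities, so the theorem holds once also $K\ge2\ep^{-e(F)}$.
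\end{proof}

\subsection{Edge Supersaturation}

Fix $K$ from Theorem~\ref{thm:vertex}. Call a pair $(q,\mu)$ \textit{admissible} if
\[q\ge Kn^{-1/r},\qquad0<\mu\le1,\qquad\tau(q)\le\mu qn^2.\]
We use supersaturation in the following form: a sparse random subgraph of a dense graph is, on average, far from being $F$-free.

\begin{lem}\label{lem:robust}
There is a constant $\delta>0$ with the following property. Let $(q,\mu)$ be admissible, let $e(G)\ge qn^2$, and let $W$ contain each edge of $G$ independently with probability $\rho=\mu/2$. If $D\sub W$ is a random set such that $W\sm D$ is always $F$-free, then $\E|D|>\delta\mu qn^2$.
\end{lem}

\begin{proof}
Let $Q$ and $Q'$ be the edge sets of two copies of $F$ drawn from Theorem~\ref{thm:vertex}, independently of each other and of $(W,D)$. Suppose that $Q$ contains a given non-empty set of edges $\sigma$. Then $\nu=\varphi^{-1}(V(\sigma))$ is relevant and has $e(\nu)\ge|\sigma|$, and there are only $O(1)$ possibilities for $\nu$ and $\varphi|_\nu$. By \eqref{eq:tau} we have $q^{-f(\nu)}n^{-|\nu|}\le\mu^{e(\nu)-1}/(qn^2)$, so Theorem~\ref{thm:vertex} gives
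\begin{equation}\label{eq:spread}
\Pr[\sigma\sub Q]=O\big(\mu^{|\sigma|-1}/(qn^2)\big).
\end{equation}
For an edge $h$ of $G$, put $X_h=\rho^{-e(F)}\Pr[h\in Q\sub W\mid W]$. Every copy of $F$ in $W$ meets $D$, so $\E\sum_{h\in D}X_h\ge\rho^{-e(F)}\Pr[Q\sub W]=1$. By the Cauchy--Schwarz inequality, $1\le\E|D|\cdot\sum_h\E X_h^2$. Finally, by \eqref{eq:spread},
\[\sum_h\E X_h^2=\E\Big[|Q\cap Q'|\,\rho^{-|Q\cap Q'|}\Big]\le\E\sum_{\emptyset\ne\sigma\sub Q'}|\sigma|\,\rho^{-|\sigma|}\Pr[\sigma\sub Q]=O\Big(\frac1{\mu qn^2}\Big).\qedhere\]
\end{proof}

\section{Random Tur\'an Results}\label{sec:random}

\subsection{Using Balanced Supersaturation}\label{sec:using}

We first show that a few edges of an $F$-free graph suffice to halve its host graph.

\begin{lem}\label{lem:cont}
Let $(q,\mu)$ be admissible, let $k=qn^2$, and let $e(G)\le2k$. To each $F$-free $R\sub G$ one can assign a graph $C(R)\sub G$ with fewer than $k$ edges, so that every $F$-free $H\sub G$ satisfies $R\sub H\sub C(R)$ for some $R$ with $|R|\le2\mu k/\delta$.
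\end{lem}

\begin{proof}
Let $W$ contain each edge of $G$ independently with probability $\rho=\mu/2$, and put $\pi(R)=\Pr[R\cup W\text{ is $F$-free}]$. If $R$ is $F$-free, then $\pi(R)\ge\Pr[W=\emptyset]\ge\exp(-2\mu k)$. Define
\[C(R)=\{h\in G:\ \pi(R\cup\{h\})\ge\exp(-\delta)\pi(R)\}.\]
Given $H$, choose $R\sub H$ minimizing $\exp(\delta|R|)\pi(R)$. Comparing $R$ with $\emptyset$ gives $|R|\le2\mu k/\delta$. Comparing it with $R\cup\{h\}$ for $h\in H$ gives $H\sub C(R)$.

To bound $|C(R)|$, let $J$ have the law of $W$ conditioned on $R\cup W$ being $F$-free. For $h\in C(R)$,
\[\Pr[h\in J]=\rho\,\pi(R\cup\{h\})/\pi(R)\ge(1-\delta)\rho.\]
Deleting an edge from a possible value of $J$ gives another possible value, whose probability is $(1-\rho)/\rho$ times as large. So if we reveal $J$ edge by edge, each edge is present with conditional probability at most $\rho$. We may therefore couple $J$ and $W$ so that $J\sub W$. The set $D=(W\sm J)\cap C(R)$ then has $\E|D|\le2k\cdot\delta\rho=\delta\mu k$. Deleting it from $W\cap C(R)$ leaves a subgraph of $J$, which is $F$-free. If $|C(R)|\ge k$, this contradicts Lemma~\ref{lem:robust} applied to $C(R)$.
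\end{proof}

\begin{prop}\label{prop:master}
Let $0<p\le1$ and $q\ge Kn^{-1/r}$, and suppose that $L:=pqn^2$ satisfies $L\ge\tau(q)$. Then with probability at least $1-\exp(-L)$,
\[\ex(G_{n,p},F)=O\Big(L+\sum_{0\le j\le\log_2n}(j+1)\,\tau(2^jq)\Big).\]
\end{prop}

\begin{proof}
Define
\[Z(k)=\max_{G:\,e(G)\le k}\ \sum_{F\text{-free }H\sub G}(3p)^{|H|}.\]
The expected number of $F$-free subgraphs of $G_{n,p}$ with at least $m$ edges is at most $3^{-m}Z(n^2)$. Hence $\ex(G_{n,p},F)\le L+\log Z(n^2)$ with probability at least $1-\exp(-L)$, and it suffices to bound $\log Z(n^2)$.

Put $k_j=2^jqn^2$ and define $\mu_j$ by $\mu_jk_j=\max\{\tau(2^jq),2^{-j}L\}$. Since $\tau(2^jq)\le L$, we have $4^{-j}p\le\mu_j\le p$, and the pair $(2^jq,\mu_j)$ is admissible. Let $G$ attain $Z(k_{j+1})$. By Lemma~\ref{lem:cont}, each $F$-free $H\sub G$ is the disjoint union of a set $R$ of at most $2\mu_jk_j/\delta$ edges and an $F$-free subgraph of $C(R)$. As $3p\le3\cdot4^j\mu_j$, this gives
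\[\frac{Z(k_{j+1})}{Z(k_j)}\le\sum_{\substack{R\sub G\\|R|\le2\mu_jk_j/\delta}}(3p)^{|R|}\le(3\cdot4^j)^{2\mu_jk_j/\delta}(1+\mu_j)^{2k_j}=\exp\big(O((j+1)\mu_jk_j)\big).\]
Also $Z(k_0)\le(1+3p)^{k_0}\le\exp(3L)$, and $k_j\ge n^2$ once $j>\log_2n$. Multiplying these bounds and using $\sum_j(j+1)2^{-j}=4$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:a}]
Put $m=p^{1-1/r}n^{2-1/r}$ and $q=K(pn)^{-1/r}\ge Kn^{-1/r}$. Then $L=Km$, and $m\ge n$ because $a(F)\le1$. Lemma~\ref{lem:tau}(a) and the lower bound on $p$ give
\[\tau(2^jq)\le m\cdot\max\{2^{-j},(\log n)^{-2}\}.\]
So $\tau(q)\le L$, and the bound in Proposition~\ref{prop:master} is $O(m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:b}]
Put $q=Kn^{-1/m_2(F)}/p$, so that $L=Kn^{2-1/m_2(F)}\to\infty$. The upper bound on $p$ gives $q\ge Kn^{-1/r}$ and $q\ge n^{-b(F)}$. By Lemma~\ref{lem:tau}(b), $\tau(2^jq)\le L$ for all $j\ge0$. So the bound in Proposition~\ref{prop:master} is $O(L\log^2n)$.
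\end{proof}

\subsection{Standard Random Tur\'an Tools}

The matching lower bounds are known, see \cite{NS} for (a) and (b) and \cite{MS} for the construction in (c). We repeat the arguments for completeness.

\begin{prop}\label{prop:lower}
Let $F$ be a graph with a vertex of degree at least 2. The following hold a.a.s.
\begin{itemize}
\item[(a)] If $n^{-2}\ll p\ll n^{-1/m_2(F)}$, then $\ex(G_{n,p},F)=(1+o(1))p\binom n2$.
\item[(b)] If $p\ge n^{-1/m_2(F)}$, then $\ex(G_{n,p},F)\ge n^{2-1/m_2(F)}/\log n$.
\item[(c)] If $p\gg1/n$ and $F$ contains some $K_{r,\ell}$ with $\ex(n,K_{r,\ell})=\Theta(n^{2-1/r})$, then $\ex(G_{n,p},F)=\Omega(p^{1-1/r}n^{2-1/r})$.
\end{itemize}
\end{prop}

\begin{proof}
Let $F'\sub F$ attain $m_2(F)\ge1$. In (a), the expected number of copies of $F'$ in $G_{n,p}$ is $O(pn^2(pn^{1/m_2(F)})^{e(F')-1})=o(pn^2)$, and we delete an edge from each. Part (b) follows from (a) at $3n^{-1/m_2(F)}/\log n$ by monotonicity in $p$.

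For (c), put $z=\lfloor1/p\rfloor$ and $N=\lfloor n/z\rfloor\to\infty$. Take disjoint $z$-sets $V_1,\dots,V_N\sub[n]$ and an extremal $K_{r,\ell}$-free graph $\Gamma$ on $[N]$. For each $ij\in\Gamma$, keep the isolated edges of the bipartite graph $G_{n,p}[V_i,V_j]$. The resulting graph projects homomorphically to $\Gamma$, and the projection is injective on each neighborhood. Any two vertices of $K_{r,\ell}$ are adjacent or have a common neighbor, so the graph is $K_{r,\ell}$-free. The numbers of edges kept for different $ij$ are independent, are at most $z$, and have mean $z^2p(1-p)^{2z-2}=\Omega(z)$. By Chebyshev's inequality their sum is a.a.s.\ $\Omega(zN^{2-1/r})=\Omega(p^{1-1/r}n^{2-1/r})$.
\end{proof}

\subsection{Proof of Main Results}

\begin{proof}[Proof of Theorem~\ref{thm:maxdeg}]
Here $p\gg1/n$, so tightness is Proposition~\ref{prop:lower}(c). For the upper bound we may add all missing edges between $v^*$ and $S$. Then $F$ is $r$-semi-bounded and all degrees in $S$ are at most $\Delta$. If $F$ is a forest, then $\ex(n,F)=O(n)$ suffices. Otherwise let $\nu$ be relevant. One vertex of $S\cap\nu$ lies in at most $t$ edges of $F[\nu]$ and each of the others in at most $\Delta$, so $e(\nu)-t\le\Delta(s-1)$. Now apply Lemma~\ref{lem:kappa} and Theorem~\ref{thm:a}.
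\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smallp}]
All edges of $F$ lie in one component, so some vertex has degree at least 2 and Proposition~\ref{prop:lower}(b) gives the lower bound. If $F$ is a forest, then $m_2(F)=1$ and $\ex(n,F)=O(n)$ gives the upper bound. Otherwise we apply Theorem~\ref{thm:b} with $r=e(F)$, and must check that $b(\nu)\ge1/e(F)^2$ for each $\nu\in B_F$.

Such a set is not a single edge, so $|\nu|\ge3$. It does not attain $m_2(F)$. Indeed, if it did then $S\sub\nu$, and $(\nu\sm\{w\})\cup\{v^*\}$ would be a set of the same size spanning $f(\nu)>e(\nu)$ edges. So the numerator of $b(\nu)$ is a positive multiple of $1/(e(F')-1)$, where $F'$ attains $m_2(F)$. The denominator is at most $e(F)$ by \eqref{eq:f}, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
The graph $K_{r,\ell}$ is not a forest, so $F$ has a cycle. Put $x=|S|-1$, $y=|T|-1$ and $\kappa=(e(F)-|T|)/x\ge1$. Then
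\[e(F)-1=x+ry=\kappa x+y.\]
For relevant $\nu$ and $U=S\cap\nu$ we have
\begin{equation}\label{eq:kappa}
e(\nu)-t\le\sum_{v\in N(U)}\big(|N_F(v)\cap U|-1\big)=e(U\cup N(U))-|N(U)|\le\kappa(s-1),
\end{equation}
where the last step is trivial if $s=1$. So Lemma~\ref{lem:kappa} gives $a(F)\ge\frac{r-1}{r\kappa-1}=\frac{x}{x+ry}$.

Next we show that $F$ is 2-balanced. Let $\nu$ attain $m_2(F)$. It is relevant, since deleting an isolated vertex would increase the ratio. With $\theta=(s-1)/(|\nu|-2)$, the bounds \eqref{eq:kappa} and \eqref{eq:f} give
\[m_2(F)=\frac{e(\nu)-1}{|\nu|-2}\le\min\{1+(\kappa-1)\theta,\ r-(r-1)\theta\}.\]
The first expression is non-decreasing in $\theta$ and the second is decreasing. At $\theta=x/(x+y)$ both equal $\frac{x+ry}{x+y}=\frac{e(F)-1}{v(F)-2}$. Hence $m_2(F)=\frac{x+ry}{x+y}$, that is, $p_1=n^{-1/m_2(F)}$.

Proposition~\ref{prop:lower} now gives the third case of \eqref{eq:three} and the lower bounds in the first two. Theorem~\ref{thm:a} gives the upper bound for $p\ge p_2$. Since $p_2^{1-1/r}n^{2-1/r}=p_1n^2\log^2n$, the upper bound for $p\le p_2$ follows by monotonicity in $p$.
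\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Apply Theorem~\ref{thm:tight} with $r=2$, $S=V(M)$ and $|T|=e(M)+1$. The graph $F_M$ contains $K_{2,2}$, and $\ex(n,K_{2,2})=\Theta(n^{3/2})$ \cite{ERS}. For non-empty $U\sub S$ we have $e(U\cup N(U))-|N(U)|=|U|-1+e(M[U])$, so the remaining hypothesis is exactly the one imposed on $M$.
\end{proof}

\section{Concluding Remarks}\label{sec:conc}

The proof of Proposition~\ref{prop:master} uses the structure of $F$ only through Theorem~\ref{thm:vertex} and the monotonicity of $\tau$. For other bipartite graphs, upper bounds of this kind would therefore follow from a random embedding with small enough point probabilities, and the distributions of \cite{CKLL,Sz} are natural candidates. We have not pursued this. In particular, we make no claim about the conjecture at the end of \cite{LS}, which allows up to $r$ vertices complete to one part.

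\end{document}
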